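\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bO}{\mathbb{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{A Short Proof of the Sharp Hardy-Littlewood-Sobolev Inequality on the Octonionic Heisenberg Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christ, Liu and Zhang found the best constant and all extremizers of the Hardy-Littlewood-Sobolev inequality on the octonionic Heisenberg group for $12\le\lambda<22$. We give a short proof of their theorem, including the equality cases and the endpoint $\lambda=12$. It needs no existence theorem for extremizers, no representation theory and no zonal harmonics.
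\end{abstract}

\section{Introduction}
On a group $G$ of Heisenberg type with homogeneous dimension $Q$, there is a finite constant $C$ such that
\begin{equation}\label{rough}
\Big|\iint_{G\times G}\frac{\overline{f(u)}g(v)}{|u^{-1}v|^\lambda}\,du\,dv\Big|\le C\|f\|_p\|g\|_p,
\qquad 0<\lambda<Q,\quad p=\frac{2Q}{2Q-\lambda}.
\end{equation}
This is the Hardy-Littlewood-Sobolev (HLS) inequality; see \cite[\S1]{Fo}. Frank and Lieb \cite{FL} determined the best constant and the extremizers on the Heisenberg group. Christ, Liu and Zhang did so on the quaternionic groups for $\lambda\ge4$ \cite{CLZq} and on the octonionic group for $\lambda\ge12$ \cite{CLZ}. These proofs first produce an extremizer by a compactness argument. They move it to a sphere, center it as in Hersch \cite{He}, and test its second variation with the coordinate functions. A bilinear inequality, obtained by integrating two kernels against explicit zonal harmonics, then forces it to be constant.

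Parts of this scheme have since been simplified. On the Heisenberg group, Hang and Wang \cite{HW} obtain the best constant from extremizers of subcritical problems and a bilinear inequality with a remainder, using the eigenvalues computed in \cite{FL}. Yan \cite{Yan}, following Case \cite{Ca}, replaces the eigenvalue comparison on the CR sphere by a commutator identity, and gets existence by concentration compactness. On groups of Heisenberg type, the Sobolev inequality dual to $\lambda=Q-2$ is treated in \cite{QY,ZY} (see \cite{Lin} for its Euler-Lagrange equation on the octonionic group), and fractional orders below two are treated in \cite{WY}. For the whole octonionic range we know of no earlier proof other than \cite{CLZ}.

We keep the centering and the test functions of Frank and Lieb, and we use a remainder in the bilinear inequality, as Hang and Wang do. Two changes shorten the proof.
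\begin{itemize}
\item The second variation is taken along a centered \emph{maximizing sequence}. The test functions are bounded multiples of the function being varied, so the error is uniform along the sequence. This gives the constant and the equality cases together, with no compactness, subcritical problem or Euler-Lagrange equation.
\item Both spectra are read off from one formula, which comes from differentiating $|w|^{-2\alpha}$ in $\bR^8$. The eigenvalues appear as products that can be compared factor by factor, and the endpoint needs no separate argument. The threshold $\lambda=4\alpha\ge12$ is the condition that $|w|^{-2\alpha}$ be subharmonic on $\bR^8\setminus\{0\}$.
\end{itemize}
Apart from textbook facts on octonions and harmonic polynomials, we quote only the non-sharp inequality \eqref{rough} and Gauss's formula for ${}_2F_1(a,b;c;1)$.

\section{Sharp HLS on the Group and on the Sphere}
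Give the octonions $\bO$ the inner product $\ip xy=\re x\bar y$. We use that $|xy|=|x||y|$, that $\ip{xy}{z}=\ip{y}{\bar xz}=\ip{x}{z\bar y}$, and that any two octonions lie in an associative subalgebra containing $1$. The octonionic Heisenberg group is $G=\bO\times\im\bO$, with
\[
(z,t)(z',t')=(z+z',\,t+t'+2\im z\bar z'),\qquad |(z,t)|=(|z|^4+|t|^2)^{1/4},
\]
Lebesgue measure $du$, dilations $\cS_\delta(z,t)=(\delta z,\delta^2t)$, and $Q=22$. Let $B$ be the open unit ball of $\bO^2=\bR^{16}$ and $S$ its boundary, which has area $|S|=2\pi^8/7!$. \emph{Integrals, norms and Jacobians on $S$ refer to surface measure normalized to have mass one.} For $u=(z,t)$ put
\[
a=1+|z|^2-t,\qquad D(u)=|a|^2,\qquad \cC u=(2a^{-1}z,\ 2a^{-1}-1)\in S .
\]
The map $\cC$ is the Cayley transform. We write $J_\tau$ for the absolute value of the Jacobian of a map $\tau$, and $\sim$ for equality up to a nonzero constant factor. Finally, set
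\[
E_\lambda=\frac{7!\,\Gamma(\frac{Q-\lambda}2)}{\Gamma(\frac{2Q-\lambda}4)\Gamma(\frac{2Q-\lambda}4-3)} .
\]

\begin{thm}[Sharp HLS on the Group, \cite{CLZ}]\label{t-G}
Let $12\le\lambda<Q$ and $p=\frac{2Q}{2Q-\lambda}$. The best constant in \eqref{rough} is
\[
C_\lambda=2^{-4\lambda/Q}|S|^{\lambda/Q}E_\lambda .
\]
Nonzero $f,g\in L^p(G)$ give equality if and only if
\begin{equation}\label{ext-G}
f\sim g\sim\big((J_\cC\circ\sigma)J_\sigma\big)^{1/p}\sim\big||z|^2+t-2z_0\bar z+w_0\big|^{-\frac{2Q-\lambda}2}
\end{equation}
for some $z_0,w_0\in\bO$ with $\re w_0>|z_0|^2$. Here $\sigma u=\cS_{\delta}(u_0^{-1}u)$, with $u_0=(z_0,-\im w_0)$ and $\delta^{-2}=\re w_0-|z_0|^2$.
\end{thm}

The kernel on the sphere is described by the octonionic \emph{lines}. These are the real $8$-dimensional subspaces $\bO\times\{0\}$ and $\{(xm,x):x\in\bO\}$, $m\in\bO$. Each $\zeta\ne0$ lies on exactly one line; let $P_\zeta$ be the orthogonal projection onto it. Then
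\begin{equation}\label{Phi}
|\zeta|^2|P_\zeta\eta|^2=\Phi(\zeta,\eta):=|\zeta_1|^2|\eta_1|^2+|\zeta_2|^2|\eta_2|^2+2\ip{\bar\zeta_2\zeta_1}{\bar\eta_2\eta_1}.
\end{equation}
This is clear if $\zeta_2=0$. Otherwise $m=\zeta_2^{-1}\zeta_1$, and \eqref{Phi} is the expansion of $|P_\zeta\eta|^2=|\eta_1\bar m+\eta_2|^2/(1+|m|^2)$. Define the symmetric kernel $N(\zeta,\eta)=1-2\ip\zeta\eta+\Phi(\zeta,\eta)$, familiar from the octonionic hyperbolic plane \cite[\S19]{Mo}. For $\zeta\in S$ and $\eta\in\bO^2$,
\begin{equation}\label{N}
N(\zeta,\eta)=|\zeta-P_\zeta\eta|^2\ge(1-\ip\zeta\eta)^2 .
\end{equation}

\begin{thm}[Sharp HLS on the Sphere, \cite{CLZ}]\label{t-S}
With $\lambda$ and $p$ as above, all $f,g\in L^p(S)$ satisfy
\[
\Big|\iint_{S\times S}\frac{\overline{f(\zeta)}g(\eta)}{N(\zeta,\eta)^{\lambda/4}}\,d\zeta\,d\eta\Big|\le E_\lambda\|f\|_p\|g\|_p .
\]
Nonzero $f,g$ give equality if and only if $f\sim g\sim N(\,\cdot\,,\xi)^{-\frac{2Q-\lambda}4}$ for some $\xi\in B$.
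\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item In \cite{CLZ} the kernel $N$ is written as $|1-\zeta_1\bar\eta_1-\zeta_2\bar\eta_2|^2$. The two expressions agree when the four coordinates lie in an associative subalgebra, and differ by an associator term in general. It is $N$ that corresponds to the distance on $G$, by \eqref{dist} below, so we read the sphere statement of \cite{CLZ} with $N$. With unnormalized surface measure and the distance $2^{-1/2}N^{1/4}$ used there, the constant becomes $2^{\lambda/2}|S|^{\lambda/Q}E_\lambda$.
\item Conformal maps $\tau$ preserve the inequality, so every $J_\tau^{1/p}$ belongs to the family in Theorem \ref{t-S}. The second parametrization of this family in \cite{CLZ} follows from \eqref{Jtau} below. Indeed, a rotation $A\in Spin(9)$ permutes the lines and hence preserves $N$. If $A\xi=(0,|\xi|)$ and $\delta^2=\frac{1+|\xi|}{1-|\xi|}$, then $\cC\cS_\delta\cC^{-1}A$ has Jacobian $\sim N(\,\cdot\,,\xi)^{-Q/2}$. These facts are not used in the proof.
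\item As in \cite{CLZ}, the sharp constant for $0<\lambda<12$ is not determined here.
\end{itemize}

\section{Proof of Sharp HLS}
Put $\alpha=\lambda/4\in[3,\frac{11}2)$ and $E=E_\lambda$, so that $p=\frac{11}{11-\alpha}$ and $2-p=\frac{11-2\alpha}{11-\alpha}>0$. On $S$ define
\[
I(f,g)=\iint\frac{\overline{f(\zeta)}g(\eta)}{N(\zeta,\eta)^\alpha}\,d\zeta\,d\eta,\qquad
R(f)=\iint\big(1-\ip\zeta\eta\big)\frac{\overline{f(\zeta)}f(\eta)}{N(\zeta,\eta)^\alpha}\,d\zeta\,d\eta,
\]
and write $I(f)=I(f,f)$.

\step{Step 1: Passing to the sphere.}
The following formulas are standard. We verify them because $\bO$ is not associative.

\begin{lem}[Cayley Transform]\label{l-cayley}
The map $\cC$ is a diffeomorphism of $G$ onto $S\setminus\{(0,-1)\}$, and
\begin{equation}\label{dist}
J_\cC=2^{15}|S|^{-1}D^{-11},\qquad N(\cC u,\cC v)=\frac{4|v^{-1}u|^4}{D(u)D(v)} .
\end{equation}
The maps $\cC\sigma\cC^{-1}$, where $\sigma u=\cS_\delta(v^{-1}u)$ with $v\in G$ and $\delta>0$, form a group. They can be listed as $\tau_\xi$, $\xi\in B$, in such a way that
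\begin{equation}\label{Jtau}
J_{\tau_\xi}(\zeta)=\Big(\frac{1-|\xi|^2}{N(\zeta,\xi)}\Big)^{11}.
\end{equation}
\end{lem}

\begin{proof}
For $v=(z',t')\in G$ and $s\ge0$, put $b=1+s+|z'|^2-t'$ and $\xi=(2b^{-1}z',2b^{-1}-1)$. Then
\[
1-|\xi|^2=4s/|b|^2,\qquad b=2(1+\xi_2)^{-1},\qquad z'=b\xi_1/2 .
\]
So $(v,s)\mapsto\xi$ is a diffeomorphism onto $\overline B\setminus\{(0,-1)\}$, equal to $\cC$ at $s=0$. Its Euclidean Jacobian is $(2/|b|)^8(2/|b|^2)^8$. Dividing by the normal speed $\big|\partial_s|\xi|\big|=2/|b|^2$ at $s=0$, and by $|S|$, gives $J_\cC$.

Now let $\zeta=\cC u$ with $u=(z,t)$, and put $c=a+\bar b-2$. By \eqref{Phi},
\[
N(\zeta,\xi)=|1-\zeta_2\bar\xi_2|^2+|\zeta_1|^2|\xi_1|^2-2\big(\ip{\zeta_1}{\xi_1}-\ip{\bar\zeta_2\zeta_1}{\bar\xi_2\xi_1}\big).
\]
Each of the identities
\[
a(1-\zeta_2\bar\xi_2)\bar b=2c,\qquad |a|^2\zeta_1=2\bar az,\qquad |a|^2\bar\zeta_2\zeta_1=2(2-\bar a)z
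\]
takes place in a subalgebra generated by two octonions, and the last two have analogues for $\xi$. Moreover,
\[
\ip{\bar az}{\bar bz'}-\ip{(2-\bar a)z}{(2-\bar b)z'}=2\ip{z}{cz'}=2\ip{z\bar z'}{c}.
\]
Therefore
\[
|a|^2|b|^2N(\zeta,\xi)=4|c-2z\bar z'|^2=4\big|s+|z-z'|^2-(t-t'+2\im z\bar z')\big|^2 .
\]
Since $v^{-1}u=(z-z',\,t-t'+2\im z\bar z')$, the case $s=0$ completes the proof of \eqref{dist}. For $s>0$, take $\delta=s^{-1/2}$ and $\tau_\xi=\cC\sigma\cC^{-1}$. The same identity then reads $N(\zeta,\xi)/(1-|\xi|^2)=sD(\sigma u)/D(u)$. As $J_\sigma=s^{-11}$, the chain rule gives \eqref{Jtau}. The maps $\sigma$ form a group because dilations are automorphisms of $G$.
\end{proof}

The map $f\mapsto J_\cC^{1/p}\,f\circ\cC$ is an isometry of $L^p(S)$ onto $L^p(G)$. By \eqref{dist},
\[
|u^{-1}v|^{-\lambda}=2^{-4\lambda/Q}|S|^{\lambda/Q}\,\big(J_\cC(u)J_\cC(v)\big)^{1-1/p}N(\cC u,\cC v)^{-\alpha},
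\]
so this isometry identifies the form in \eqref{rough} with $2^{-4\lambda/Q}|S|^{\lambda/Q}I$. It takes $J_{\tau_\xi}^{1/p}\sim N(\,\cdot\,,\xi)^{\alpha-11}$ to $((J_\cC\circ\sigma)J_\sigma)^{1/p}\sim(D\circ\sigma)^{\alpha-11}$, which is \eqref{ext-G} with $z_0=z'$ and $w_0=s+|z'|^2-t'$. Thus it suffices to prove Theorem \ref{t-S}.

Two more facts carry over from $G$. First, by translation and dilation invariance, $f\mapsto J_{\tau_\xi}^{1/p}f\circ\tau_\xi$ preserves $I$ and the $L^p$ norm. Second, by \eqref{rough}, the forms $I$ and $R$ are continuous on $L^p(S)$, and
\[
\Lambda:=\sup\{I(h):h\ge0,\ \|h\|_p=1\}<\infty .
\]

\step{Step 2: Centering.}
Call $h\in L^p(S)$ \emph{centered} if $h\ge0$, $\|h\|_p=1$ and $\int\zeta\,h^p\,d\zeta=0$. We center by the barycenter method of Douady and Earle \cite{DE}. Z.~Yang \cite[\S2]{ZY} uses the same functional on groups of Heisenberg type.

\begin{lem}[Centering]\label{l-center}
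Every $h\ge0$ with $\|h\|_p=1$ can be written as $h=J_\tau^{1/p}\,\tilde h\circ\tau$, where $\tilde h$ is centered and $\tau$ is one of the maps $\tau_\xi$.
\end{lem}

\begin{proof}
The function $F(\xi)=\int h^p\log J_{\tau_\xi}$ is continuous on $B$. Since $h^p$ is integrable, there is $\kappa\in(0,1)$ such that every cap $\{\zeta:1-\ip\zeta\xi<\kappa\}$, $\xi\in B$, has $h^p$-mass at most $\frac14$. By \eqref{N}, $N(\zeta,\xi)\ge(1-|\xi|)^2$ on this cap and $N(\zeta,\xi)\ge\kappa^2$ off it. Hence
\[
\tfrac1{11}F(\xi)\le\log(1-|\xi|^2)-\tfrac12\log(1-|\xi|)-2\log\kappa\longrightarrow-\infty\qquad(|\xi|\to1).
\]
So $F$ has a maximum. Let $\tau$ be the corresponding map, and define $\tilde h$ by the formula in the statement. By the chain rule and the group property,
\[
\int\tilde h^p\log J_{\tau_\xi}=\int h^p\,(\log J_{\tau_\xi\tau}-\log J_\tau)\le0\qquad\text{for all }\xi\in B.
\]
By \eqref{Jtau}, $\log J_{\tau_\xi}(\zeta)=22\ip\zeta\xi+O(|\xi|^2)$ uniformly in $\zeta$. It follows that $\int\zeta\,\tilde h^p=0$.
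\end{proof}

\step{Step 3: Second variation along a maximizing sequence.}
Let $h$ be centered, let $0<\varepsilon\le\frac12$, and let $x_1,\dots,x_{16}$ be the real coordinate functions on $S$. Since $|x_i|\le1$ and $\int x_ih^p=0$, Taylor's formula gives
\[
\|(1\pm\varepsilon x_i)h\|_p^2=1+(p-1)\varepsilon^2\int x_i^2h^p+O(\varepsilon^3),
\]
where the implied constant depends only on $p$. Apply $I(f)\le\Lambda\|f\|_p^2$ to $f=(1\pm\varepsilon x_i)h$, average over the sign, and sum over $i$. Since $\sum x_i^2=1$ and $\sum I(x_ih)=I(h)-R(h)$, we get
\[
16\,I(h)+\varepsilon^2\big(I(h)-R(h)\big)\le\Lambda\big(16+(p-1)\varepsilon^2+O(\varepsilon^3)\big).
\]
Now let $(h_n)$ be any sequence of centered functions with $I(h_n)\to\Lambda$. Such sequences exist by Lemma \ref{l-center}. Letting first $n\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}\label{sv}
\liminf_{n\to\infty}R(h_n)\ge(2-p)\Lambda .
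\end{equation}

\step{Step 4: The bilinear inequality.}
The opposite estimate for $R$ is as follows.

\begin{thm}[Bilinear Inequality]\label{t-bil}
We have $I(1)=E$, and every $f\in L^p(S)$ satisfies $I(f)\ge0$ and
\begin{equation}\label{bil}
R(f)\le(2-p)\,\frac{(11-\alpha)I(f)+E\,|\!\int f|^2}{12-\alpha}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{t-S}, assuming Theorem \ref{t-bil}]
Combining \eqref{sv} with \eqref{bil} and H\"older's inequality gives
\[
E=I(1)\le\Lambda\le E\,\liminf_{n\to\infty}\Big(\int h_n\Big)^2\le E .
\]
Hence $\Lambda=E$ and $\int h_n\to1$. If $h$ is centered and $I(h)=E$, we may take $h_n=h$ for all $n$. Then $\int h=1=\|h\|_p$, so $h=1$. By Lemma \ref{l-center}, the functions $h\ge0$ with $\|h\|_p=1$ and $I(h)=E$ are exactly the $J_{\tau_\xi}^{1/p}$.

Now let $\|f\|_p=\|g\|_p=1$, and multiply $g$ by a unimodular constant so that $I(f,g)\ge0$. Then
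\[
4I(f,g)=I(f+g)-I(f-g)\le I(|f+g|)\le E\|f+g\|_p^2\le4E .
\]
This is the asserted inequality. If equality holds, then $f=g$ because $L^p$ is strictly convex, and so $I(f)=I(|f|)=E$. Thus $|f|=J_{\tau_\xi}^{1/p}$ for some $\xi$, and $\overline{f(\zeta)}f(\eta)\ge0$ almost everywhere, which means that $f\sim|f|$. Conversely, multiples of $J_{\tau_\xi}^{1/p}$ give equality by invariance.
\end{proof}

It remains to prove Theorem \ref{t-bil}. Write $(x)_n=x(x+1)\cdots(x+n-1)$. We recall two classical formulas of Hobson \cite{Ho}, with their proofs. If $H$ is a homogeneous harmonic polynomial of degree $m$ on a Euclidean space, then
\begin{equation}\label{hob1}
H(\partial)\,\phi(|x|^2)=2^m\phi^{(m)}(|x|^2)H(x).
\end{equation}
This is immediate for $H=(c\cdot x)^m$ with $c$ complex and $c\cdot c=0$, and these span. Next, let $\mathcal P_\ell$ be the space of real homogeneous polynomials of degree $\ell$ on $\bR^{16}$, and $\mathcal H_\ell$ the subspace of harmonic ones. For $Y\in\mathcal H_\ell$ and any polynomial $F$,
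\begin{equation}\label{hob2}
\int_SFY=\sum_{n\ge0}\frac{\big(Y(\partial)\Delta^nF\big)(0)}{2^{\ell+2n}\,n!\,(8)_{\ell+n}} .
\end{equation}
Indeed, we may take $F\in\mathcal P_{\ell+2n}$, since both sides vanish in the other degrees. For the standard Gaussian measure $\gamma$, polar coordinates and an integration by parts using \eqref{hob1} give
\[
2^{\ell+n}(8)_{\ell+n}\int_SFY=\int FY\,d\gamma=\int Y(\partial)F\,d\gamma=\frac{\Delta^nY(\partial)F}{2^nn!}.
\]

For $j\ge k\ge0$, let $W_{j,k}$ be the set of $Y\in\mathcal H_{j+k}$ whose restriction to each line has the form $|w|^{2k}H(w)$, with $H$ harmonic and homogeneous of degree $j-k$ on that line. These spaces, the series \eqref{fh} and the eigenvalues $e_{j,k}$ below are known from the theory of symmetric spaces \cite{Hel,Jo}. We derive what we need directly.

\begin{lem}[Funk-Hecke Formula]\label{l-fh}
Each $\mathcal H_\ell$ has an $L^2(S)$-orthogonal basis taken from the spaces $W_{j,k}$ with $j+k=\ell$. For $Y\in W_{j,k}$, $\zeta\in S$, $\beta>0$ and $r>1$,
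\begin{equation}\label{fh}
\int_S\frac{Y(\eta)\,d\eta}{|r\zeta-P_\zeta\eta|^{2\beta}}
=Y(\zeta)\sum_{n\ge0}\frac{(\beta)_{j+n}(\beta-3)_{k+n}}{n!\,(8)_{j+k+n}}\;r^{-2\beta-j-k-2n}.
\end{equation}
\end{lem}

\begin{proof}
Give $\mathcal P_\ell$ the inner product $F_1(\partial)F_2$. For this product $x_i$ is adjoint to $\partial_i$, and $\mathcal H_\ell$ is the orthogonal complement of $|x|^2\mathcal P_{\ell-2}$. On $\mathcal H_\ell$ it is a multiple of the $L^2(S)$ product, by \eqref{hob2}. Let $V=\Phi(x,\partial)$, with the derivatives written to the right. Since $\Phi$ is symmetric, $V$ is a symmetric operator on $\mathcal P_\ell$. By \eqref{Phi}, for every line $L\cong\bR^8$,
\[
(VF)|_L=|w|^2\Delta_w(F|_L).
\]
Consequently $V(|x|^2F)=|x|^2(4\ell+8+V)F$ for $F\in\mathcal P_{\ell-2}$. So $V$ preserves $\mathcal H_\ell$ and has an orthogonal eigenbasis there. On $\bR^8$, a homogeneous polynomial of degree $\ell$ is a sum of terms $|w|^{2k}H$ with $H$ harmonic and $0\le k\le\ell/2$. The operator $|w|^2\Delta_w$ multiplies these terms by the distinct numbers $4k(\ell-k+3)$. Hence each eigenvector of $V$ in $\mathcal H_\ell$ lies in some $W_{\ell-k,k}$.

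The function $F(\eta)=|r\zeta-P_\zeta\eta|^{-2\beta}$ is a series of homogeneous polynomials converging uniformly on $S$, so \eqref{hob2} applies to it. It depends only on the component $w=P_\zeta\eta$ in the line $L$ through $\zeta$. Thus, if $Y|_L=|w|^{2k}H$, the operator $Y(\partial)\Delta^n$ acts on $F$ as $H(\partial_w)\Delta_w^{k+n}$. In $\bR^8$ we have
\[
\Delta|w|^{-2\beta}=4\beta(\beta-3)|w|^{-2\beta-2}.
\]
Apply this $k+n$ times, then apply \eqref{hob1} and set $w=0$. Since $H(\zeta)=Y(\zeta)$, the result is
\[
\big(Y(\partial)\Delta^nF\big)(0)=4^{k+n}(\beta)_{k+n}(\beta-3)_{k+n}\cdot2^{j-k}(\beta+k+n)_{j-k}\;r^{-2\beta-j-k-2n}\,Y(\zeta).
\]
Substituting in \eqref{hob2} gives \eqref{fh}.
\end{proof}

\begin{lem}[Eigenvalues]\label{l-eig}
The integral operators with kernels $N^{-\alpha}$ and $(1-\ip\zeta\eta)N^{-\alpha}$ act on $W_{j,k}$ as the scalars
\[
e_{j,k}=c_{j,k}\,(\alpha-3)_k\qquad\text{and}\qquad
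\rho_{j,k}=\frac{11-2\alpha}{11-\alpha+j}\;c_{j,k}\;\theta_{j,k}\,(\alpha-4)_k,
\]
respectively, where
\[
c_{j,k}=\frac{7!\,\Gamma(11-2\alpha)\,(\alpha)_j}{\Gamma(11-\alpha+j)\Gamma(8-\alpha+k)},\qquad
\theta_{j,k}=1-\frac{j-k}{\alpha-1+j}\cdot\frac{6-\alpha}{8-\alpha+k}.
\]
\end{lem}

\begin{proof}
Gauss's formula \cite[15.1.20]{AS} says that ${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$, with absolute convergence, when $c>\max(0,a+b)$. For $x+y<8$ it gives
\[
\Sigma(x,y):=\sum_{n\ge0}\frac{(x)_{j+n}(y)_{k+n}}{n!\,(8)_{j+k+n}}
=\frac{7!\,\Gamma(8-x-y)\,(x)_j(y)_k}{\Gamma(8-y+j)\Gamma(8-x+k)} .
\]
As $r\downarrow1$, the kernel $|r\zeta-P_\zeta\eta|^{-2\alpha}$ increases to $N(\zeta,\eta)^{-\alpha}$. The limit is integrable in $\eta$, by \eqref{fh} with $Y=1$ and monotone convergence. Both limits below are therefore justified by dominated convergence.

Taking $\beta=\alpha$ in \eqref{fh} and letting $r\downarrow1$ gives $e_{j,k}=\Sigma(\alpha,\alpha-3)$, as claimed.

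Next take $\beta=\alpha-1$ and apply $-\frac1{2\beta}\partial_r$ to \eqref{fh}. The kernel becomes $(r-\ip\zeta\eta)|r\zeta-P_\zeta\eta|^{-2\alpha}$, and the $n$th term of the series is multiplied by $r^{-1}\big(\frac{\beta+j+n}\beta-\frac{j-k}{2\beta}\big)$. Letting $r\downarrow1$, we find
\[
\rho_{j,k}=\Sigma(\alpha,\alpha-4)-\frac{j-k}{2(\alpha-1)}\,\Sigma(\alpha-1,\alpha-4).
\]
This is the stated value, because the closed form of $\Sigma$ gives
\begin{align*}
\Sigma(\alpha,\alpha-4)&=\frac{11-2\alpha}{11-\alpha+j}\,c_{j,k}\,(\alpha-4)_k,\\
\Sigma(\alpha-1,\alpha-4)&=\frac{2(\alpha-1)(6-\alpha)}{(\alpha-1+j)(8-\alpha+k)}\,\Sigma(\alpha,\alpha-4).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bil}]
On constants the eigenvalues are $e_{0,0}=E$ and $\rho_{0,0}=(2-p)E$. Since $3\le\alpha<\frac{11}2$, we have $c_{j,k}>0$, $e_{j,k}\ge0$ and $0<\theta_{j,k}\le1$. Moreover,
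\[
\theta_{j,k}\,(\alpha-4)_k\le(\alpha-3)_k .
\]
For $k=0$ this says that $\theta_{j,0}\le1$. For $k\ge1$ it is the inequality $\theta_{j,k}(\alpha-4)\le\alpha-4+k$ multiplied by $(\alpha-3)_{k-1}\ge0$. Every $W_{j,k}$ other than $W_{0,0}$ has $j\ge1$, and there we obtain
\[
\rho_{j,k}\le\frac{11-2\alpha}{12-\alpha}\,e_{j,k}=(2-p)\,\frac{11-\alpha}{12-\alpha}\,e_{j,k}.
\]
Expand a polynomial $f$ in the orthogonal basis of Lemma \ref{l-fh}. We get $I(f)\ge0$ and
\[
R(f)\le(2-p)\Big(E\,\big|{\textstyle\int f}\big|^2+\frac{11-\alpha}{12-\alpha}\Big(I(f)-E\,\big|{\textstyle\int f}\big|^2\Big)\Big),
\]
which is \eqref{bil}. Polynomials are dense in $L^p(S)$ and both forms are continuous there, so the proof is complete.
\end{proof}

\end{document}
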